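\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\del}{\partial}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Adiabatic Shear Bands]{Finite-Time Formation of Adiabatic Shear Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that shear bands form in finite time for the adiabatic shear of a thermally softening material with stress $\sigma=\theta^{-\alpha}v_x^n$, $0<n<1$, when inertia is retained and the velocity is prescribed at the boundary. The unstable range $\alpha>n$ is divided by the sharp threshold $\alpha_*=n(3+n)/(1-n)$. For $\alpha\le\alpha_*$ all smooth solutions are global. For $\alpha>\alpha_*$ the temperature becomes infinite in finite time for a set of smooth data that is open and dense in the $C^2$ topology. Arbitrarily near the uniform shear there are open sets of data for which the velocity develops a jump discontinuity. The proof uses the persistence of initial oscillations in hyperbolic-parabolic systems.
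\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Zener and Hollomon \cite{ZH44} traced the narrow bands of intense shear that precede the failure of rapidly loaded metals to a feedback: plastic work heats the material, heat softens it, and the softer parts deform faster. The standard model of this mechanism describes a slab sheared between two plates, with heat conduction neglected \cite{Tz92,Wright02}. In nondimensional form it is the hyperbolic-parabolic system
\begin{equation}\label{eq:model}
\begin{aligned}
v_t&=\sigma_x ,\\
\theta_t&=\sigma\, v_x ,\\
\sigma&=\theta^{-\alpha}v_x^{\,n},
\end{aligned}
\qquad\qquad v(t,0)=0,\quad v(t,1)=1 ,
\end{equation}
for the velocity $v$, the temperature $\theta>0$ and the shear stress $\sigma$, with strain rate $v_x>0$. The exponent $\alpha>0$ measures thermal softening. The exponent $0<n<1$ measures strain-rate sensitivity and is small for metals. For all values of the exponents the system has the uniform shearing solutions
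\begin{equation}\label{eq:uniform}
v=x,\qquad \theta=\big(\theta_0^{1+\alpha}+(1+\alpha)t\big)^{\frac1{1+\alpha}} .
\end{equation}

The stable range $\alpha<n$ is well understood. Solutions exist for all time and approach uniform shear, as shown by Dafermos and Hsiao \cite{DH83} for Newtonian fluids and by Tzavaras \cite{Tz86} for power laws. The range $\alpha>n$, where bands are expected, has been approached in several ways. Molinari and Clifton \cite{MC87} discarded inertia, integrated the remaining equations and obtained criteria for localization. With inertia, unstable response was established in \cite{Tz87} when the stress is prescribed on the boundary, and instability of the uniform shear was proved in \cite{BPV91} for $n=1$. Computations show a concentration of the strain rate and a collapse of the stress \cite{WW87,EVW01}, and an effective equation for the onset of localization is derived in \cite{KT09}. Finally, self-similar solutions on the whole line that localize as $t\to\infty$ are constructed in \cite{KOT17} for an exponential law and in \cite{LKT19} for power laws. These works leave open whether a smooth solution of \eqref{eq:model} can form a band in finite time, for which exponents this happens, and whether it is typical. To our knowledge no singular solution of \eqref{eq:model} was known.

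Our approach comes from the examples of sustained oscillations constructed by Tzavaras \cite{Tz24}. There, uniformly deforming layers are joined along stationary interfaces across which the total stress is continuous. Viscosity regularizes the stress but not the strain, nor the temperature of an adiabatic gas, and so oscillations of arbitrarily high frequency survive in these variables. For related results on discontinuities and oscillations see \cite{Hoff86,Serre91,Tz26}. In \cite{Tz24} the constitutive law is adapted to the oscillation. Here the law is given, and we use persistent oscillations as a means of perturbation. A small ripple placed in the initial temperature is never erased, and it determines the shape of the hot spots at the end of the evolution.

Our objective is to answer the three questions above. The answers depend on the exponent
\begin{equation}\label{eq:alphastar}
\alpha_*=\frac{n(3+n)}{1-n}.
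\end{equation}
We consider smooth data of any size, with positive strain rate, that satisfy the symmetry conditions at the plates stated in section \ref{sec:form}. That section also introduces a negative power $k$ of the temperature, which records how much softening is still available. In section \ref{sec:stress} we prove a Harnack inequality for the stress and deduce:
\begin{itemize}
\item[(i)] If $n<\alpha\le\alpha_*$, every solution is global (Theorem \ref{thm:global}).
\end{itemize}
Section \ref{sec:curv} contains the main estimate. For $\alpha>\alpha_*$, the curvature $k_{xx}$ at a material point hardly changes once that point is hot, whatever happens elsewhere in the slab. In section \ref{sec:generic} we combine this with oscillating data to show:
\begin{itemize}
\item[(ii)] If $\alpha>\alpha_*$, there is a set of data, open and dense in the $C^2$ topology, whose solutions blow up in finite time. At some point the temperature and the strain tend to infinity while the stress tends to zero (Theorem \ref{thm:generic}).
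\end{itemize}
In section \ref{sec:jump} we study the state at the time $T$ of blow-up:
\begin{itemize}
\item[(iii)] If $\alpha>\alpha_*$, every $C^2$ neighborhood of a uniform shear contains an open set of data with the following behavior. The temperature becomes infinite at finitely many interior points $x_j$, near which $\theta(T,x)\sim c_j|x-x_j|^{-2n/(\alpha-n)}$. The velocity $v(T,\cdot)$ has a jump at one or more of these points (Theorem \ref{thm:band}).
\end{itemize}
No smallness of the inertia is assumed. We do not treat heat conduction, strain hardening or the exponential law, and we do not claim density in topologies finer than $C^2$.

\section{Persistence of Temperature Profiles}\label{sec:form}

Throughout, $0<n<1$ and $\alpha>n$. We first rewrite \eqref{eq:model} with the stress as an unknown, and then describe the mechanism in a case that can be solved explicitly.

\subsection{The stress formulation}
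Let $u=v_x$. We denote by $\cX$ the set of pairs $(\theta_0,u_0)$ of positive $C^\infty$ functions on $\R$ that are even, $2$-periodic and satisfy $\int_0^1u_0\,dx=1$. These are the smooth data on $[0,1]$ whose odd derivatives vanish at the plates. Thus they are compatible with the boundary conditions and have no temperature gradient at the plates. We give $\cX$ the topology of $C^2\times C^2$.

Set
\[
q=\frac1n>1,\qquad b=\frac{\alpha}{\alpha-n}>1,\qquad k=(b-1)\,\theta^{-\frac1{b-1}} .
\]
Since $u=\sigma^q\theta^{\alpha q}$ and $\alpha q-1=1/(b-1)$, we find $k_t=-\sigma^{q+1}$ and $u=(b-1)^b\sigma^qk^{-b}$. We remove the constant by replacing $(\sigma,k,t)$ with $(\sigma/\mu,\,k/\mu^q,\,\mu t)$, where $\mu^{q(b-1)}=(b-1)^b$. The problem becomes
\begin{equation}\label{eq:sys}
k_t=-\sigma^{q+1},\qquad u_t=\sigma_{xx},\qquad u=\sigma^qk^{-b},
\end{equation}
for even $2$-periodic functions. The temperature is a constant multiple of $k^{-n/(\alpha-n)}$, so it blows up where $k$ vanishes. The correspondence $\theta_0\mapsto k_0$ is a homeomorphism for the $C^2$ topology, and we write the elements of $\cX$ as $(k_0,u_0)$.

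The velocity $v=\int_0^xu\,dy$ satisfies $v_t=\sigma_x$ and equals $x$ at the integers. Hence
\begin{equation}\label{eq:mass}
0\le v(t,x)-\lfloor x\rfloor\le1,\qquad \int_0^1u\,dx=1,\qquad \int_Iu\,dx\le2\quad\text{if }|I|\le2 .
\end{equation}

\begin{lemma}\label{lem:local}
Each datum in $\cX$ generates a unique maximal smooth solution of \eqref{eq:sys} with $k,\sigma>0$, defined on an interval $[0,T)$. If $T<\infty$, then $\min_xk(t,x)\to0$ as $t\to T$.
\end{lemma}

\begin{proof}
Eliminating $u$ gives
\begin{equation}\label{eq:sigma}
q\,\sigma_t=\sigma^{1-q}k^b\,\sigma_{xx}-b\,\frac{\sigma^{q+2}}{k},\qquad k_t=-\sigma^{q+1}.
\end{equation}
This is a quasilinear parabolic equation coupled to an ordinary differential equation. Local existence and uniqueness follow from the Schauder estimates \cite{LSU68} by the usual contraction argument in H\"older spaces.

Suppose that $T<\infty$ and $k\ge c>0$ on $[0,T)$. By the maximum principle, $\sigma$ is bounded above by $\max\sigma_0$ and below by a positive solution of $q\dot y=-by^{q+2}/c$. The equation is then uniformly parabolic, so $\sigma$ is H\"older continuous up to $t=T$ \cite{KS80}. Since $k$ is at least as regular as $\sigma$, repeated use of the Schauder estimates bounds all derivatives. The solution therefore extends beyond $T$, a contradiction. As $k$ decreases in time, the lemma follows.
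\end{proof}

The letters $C,c$ denote positive constants that depend only on $\alpha$, $n$ and an upper bound for
\begin{equation}\label{eq:M}
\|k_0\|_{C^2}+\|u_0\|_{C^2}+\|1/k_0\|_{\infty}+\|1/u_0\|_\infty .
\end{equation}
In particular they do not depend on $t$ or $T$. Note that $k\le C$.

\subsection{An illustrating example}\label{sec:example}
Suppose that two layers meet along a stationary interface, as in \cite{Tz24}, with $v$ continuous and with jumps in $\theta$ and $u$. The Rankine--Hugoniot condition is $[\sigma]=0$. By \eqref{eq:sys}, the jump $[k]$ is then constant in time.

If inertia is dropped, the stress is the same in all layers, and the whole graph of $k$ moves down rigidly:
\[
k(t,x)=k_0(x)-s(t),\qquad \dot s=\sigma^{q+1}.
\]
This is the integration of Molinari and Clifton \cite{MC87}. The condition $\int_0^1u\,dx=1$ determines $\sigma$, and the graph reaches zero at the time
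\[
T=\int_0^{\min k_0}\Big(\int_0^1\big(k_0(x)-s\big)^{-b}dx\Big)^{1+n}ds .
\]
If the minima of $k_0$ are nondegenerate, the inner integral is of order $(\min k_0-s)^{1/2-b}$. Thus $T$ is finite exactly when
\begin{equation}\label{hyp}
(1+n)\big(b-\tfrac12\big)<1 . \tag{H}
\end{equation}
Since
\begin{equation}\label{eq:equiv}
1-(1+n)\big(b-\tfrac12\big)=\frac{(1-n)(\alpha-\alpha_*)}{2(\alpha-n)},
\end{equation}
condition \eqref{hyp} is equivalent to $\alpha>\alpha_*$. For a flatter minimum $T$ can be infinite even under \eqref{hyp}, as the uniform shear shows. The outcome is decided by the curvature of $k$ at its minima.

\subsection{The effect of inertia}
With inertia the stress is lower in the hot layers, and this flattens the minima of $k$. To measure the effect, we introduce
\[
w=\frac{\sigma^{q+1}}{k}=-\frac{k_t}{k},\qquad E=\sigma^qu=k^bu^2=\sigma^{2q}k^{-b}.
\]
We have $\sigma^q\sigma_{xx}=k^buu_t=\frac12E_t+\frac b2Ew$. Differentiating the first equation in \eqref{eq:sys} once and twice in $x$ therefore gives
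\begin{align}
\del_tk_x&=-(q+1)\,\sigma^qv_t ,\label{eq:slope}\\
\del_t\Big(k_{xx}+\frac{q+1}{2}E\Big)&=-\frac{(q+1)b}{2}\,Ew-q(q+1)\,\sigma^{q-1}\sigma_x^2 .\label{eq:curv}
\end{align}
Two features of \eqref{eq:curv} will be used. Its right side has a sign. Also, it expresses the change of $k_{xx}$ through $k$, $\sigma$ and $\sigma_x$ alone, and these do not feel rapid oscillations of $k_{xx}$.

\section{Estimates for the Stress and Global Existence}\label{sec:stress}

\subsection{One-sided bounds}
We begin with the sign in \eqref{eq:curv} and three applications of the maximum principle. The stress is a convenient unknown for this purpose in many one-dimensional models, see \cite{Tz92,CDNP20}. Part (b) below is an estimate of Aronson--B\'enilan type \cite{AB79}.

\begin{lemma}\label{lem:onesided}
On $[0,T)\times\R$ we have
\begin{enumerate}[\rm(a)]
\item $\sigma\le C(1+t)^{-1/(q+1)}$;
\item $\sigma_t\le\lambda(t)\,\sigma$, where $\lambda(t)=\Lambda/(1+t)$ and $\Lambda\le C$;
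\item $k_{xx}\le C$ and $|\del_x\sqrt k|\le C$;
\item $E\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compare $\sigma$ with a solution of $q\dot y=-by^{q+2}/\max k_0$, using \eqref{eq:sigma}.

For (b), let $z=\sigma_t/\sigma$. Then
\begin{equation}\label{eq:z}
\sigma_{xx}=u_t=u\,(qz+bw),\qquad w_t=w\big((q+1)z+w\big).
\end{equation}
Differentiating the first identity in time, we obtain
\[
q\,z_t=\frac{\sigma z_{xx}+2\sigma_xz_x}{u}-(qz+bw)\big((q-1)z+bw\big)-bw\big((q+1)z+w\big).
\]
Where $z\ge0$, the last two terms add up to at most $-q(q-1)z^2$. Choose $\Lambda$ larger than both $\max z(0,\cdot)$ and $1/(q-1)$. At a first point of contact between $z$ and $\lambda$ we would have $z_t\le-(q-1)\lambda^2<\dot\lambda$, which is impossible.

For (c), integration of \eqref{eq:curv} gives $k_{xx}\le C$. We then use the elementary fact that
\begin{equation}\label{eq:glaeser}
g\ge0\ \text{ and }\ g''\le A\ \text{ on }\R\quad\Longrightarrow\quad (g')^2\le2Ag .
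\end{equation}

For (d), let $s=b/(2q)$ and $P=\frac1{2q}\log E=\log\sigma-s\log k$. Suppose that the maximum of $P$ over $[0,t]\times\R$ is attained at a positive time. At that point $P_t=z+sw\ge0$, so \eqref{eq:z} gives
\[
\sigma_{xx}\ge\frac b2\,uw=\frac b2\,\frac{E\sigma}{k}.
\]
On the other hand $P_x=0$ and $P_{xx}\le0$ there, so by (c)
\[
\frac{\sigma_{xx}}{\sigma}\le s\,\frac{k_{xx}}k+(s^2-s)\frac{k_x^2}{k^2}\le\frac Ck .
\]
Hence $E\le C$ at that point, and (d) follows.
\end{proof}

By \eqref{eq:z} and (b), the stress is concave in $x$ up to a controlled error:
\begin{equation}\label{eq:f}
\sigma_{xx}\le f,\qquad f:=q\lambda u+b\,uw=q\lambda u+b\,\frac{E\sigma}{k}.
\end{equation}

\subsection{A Harnack inequality}
The next lemma concerns functions of one variable.

\begin{lemma}\label{lem:concave}
Let $\sigma>0$ and $\sigma''\le f$ on $I=[x_0-2r,x_0+2r]$, where $f\ge0$, and set $F=\int_If\,dx$. Then
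\begin{gather}
\max_I\sigma\le4\sigma(x)+4rF\quad\text{for }|x-x_0|\le r,\label{eq:harnack}\\
|\sigma'(x_0)|\le\frac{\sigma(x_0)}{2r}+\frac32F,\label{eq:grad}\\
\big(\sigma^{q-1}\sigma'^2\big)(x_0)\le\frac{C}{r}\int_I\sigma^{q-1}\sigma'^2\,dx+C\,\sigma(x_0)^{q-1}F^2 ,\label{eq:average}
\end{gather}
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Let $G$ solve $-G''=f$ with $G=0$ on $\del I$. Then $0\le G\le rF$ and $|G'|\le F$. The function $h=\sigma+G$ is positive and concave. Hence $h(x)\ge\frac14\max_Ih$ for $|x-x_0|\le r$, and $|h'(x_0)|\le h(x_0)/(2r)$. This proves \eqref{eq:harnack} and \eqref{eq:grad}.

Inequality \eqref{eq:average} is clear if $|\sigma'(x_0)|\le6F$. Otherwise \eqref{eq:grad} gives $\sigma(x_0)\ge8rF$, and then \eqref{eq:harnack} gives $\sigma\ge\sigma(x_0)/8$ for $|x-x_0|\le r$. If $\sigma'(x_0)>0$, then $\sigma'\ge\sigma'(x_0)-F\ge\sigma'(x_0)/2$ to the left of $x_0$. If $\sigma'(x_0)<0$, then likewise $\sigma'\le\sigma'(x_0)/2$ to the right of $x_0$. Integration over the corresponding interval of length $r$ yields \eqref{eq:average}.
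\end{proof}

We apply the lemma on intervals of length comparable to $\sqrt k$, which is the width of a forming band. By Lemma \ref{lem:onesided}(c), we may fix $c_0>0$, depending only on $\alpha$, $n$ and the bound for \eqref{eq:M}, with the following property. Whenever $0<\ell\le\sqrt{\max k_0}$ and $r=c_0\ell$, we have $4r\le2$ and
\begin{equation}\label{eq:scale}
\big|\sqrt{k(t,x)}-\sqrt{k(t,x_0)}\big|\le\frac\ell4\qquad\text{for }|x-x_0|\le2r .
\end{equation}
The property is preserved if $c_0$ is decreased.

\begin{proposition}\label{prop:stress}
On $[0,T)\times\R$ we have
\[
\sigma\le C\big(k^{n(b-1/2)}+k^{1/2}\big),\qquad |\sigma_x|\le Ck^{-1/2}.
\]
\end{proposition}

\begin{proof}
Fix $(t,x_0)$. Let $\ell=\sqrt{k(t,x_0)}$, $r=c_0\ell$ and $I=[x_0-2r,x_0+2r]$. By \eqref{eq:f}, \eqref{eq:mass}, \eqref{eq:scale} and Lemma \ref{lem:onesided}(d),
\[
F=\int_If\,dx\le C+\frac{Cr}{\ell^2}\max_I\sigma ,
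\]
with $C$ independent of $c_0$. We decrease $c_0$, once and for all, so that the last term can be absorbed in \eqref{eq:harnack}. This gives
\[
\max_I\sigma\le8\sigma(t,x)+C\ell\qquad\text{for }|x-x_0|\le r .
\]
By \eqref{eq:mass} there is such a point $x$ with $u(t,x)\le1/r$. At this point $\sigma=(k^bu)^n\le C\ell^{n(2b-1)}$, which proves the first bound. The second follows from \eqref{eq:grad}, because $\sigma\le C$ and $F\le C/\ell$.
\end{proof}

\subsection{Global solutions}
Suppose that \eqref{hyp} fails. Since $n(q+1)=1+n$, $q>1$ and $k\le C$, Proposition \ref{prop:stress} gives
\[
-k_t=\sigma^{q+1}\le C\big(k^{(1+n)(b-1/2)}+k^{(q+1)/2}\big)\le Ck .
\]
Hence $k\ge ce^{-Ct}$, and $T=\infty$ by Lemma \ref{lem:local}. We have proved:

\begin{theorem}\label{thm:global}
Let $0<n<1$ and $n<\alpha\le\alpha_*$. For every datum in $\cX$, the solution of \eqref{eq:model} exists and is smooth for all $t\ge0$.
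\end{theorem}

\section{The Curvature of Hot Layers}\label{sec:curv}

From now on we assume \eqref{hyp}. Then $1<b<\frac32$ and
\[
a:=n\big(b-\tfrac12\big)<\frac{n}{1+n}=\frac1{q+1}<\frac12 .
\]
Proposition \ref{prop:stress} therefore becomes
\begin{equation}\label{eq:key}
\sigma\le Ck^{a},\qquad \sigma^q\le Ck^{b-1/2},\qquad u\le Ck^{-1/2}.
\end{equation}

\subsection{The main estimate}
We show that the rigid motion of section \ref{sec:example} survives in the presence of inertia, up to an error in $k_{xx}$ that is small in hot layers and at late times.

\begin{proposition}\label{prop:frozen}
There is $\nu=\nu(\alpha,n)>0$ such that, for $0\le t_1\le t_2<T$ and $x\in\R$,
\begin{equation}\label{eq:frozen}
\big|k_{xx}(t_2,x)-k_{xx}(t_1,x)\big|\le C\min\Big\{k(t_1,x),\ \frac1{1+t_1}\Big\}^{\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a point $x_0$. We first consider a time interval $[s_1,s_2]\subset[0,T)$ for which $k(s_2,x_0)\ge\frac14k(s_1,x_0)$, and write $\Delta g=g(s_2,\cdot)-g(s_1,\cdot)$. Set
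\[
\ell=\sqrt{k(s_1,x_0)},\qquad r=c_0\ell,\qquad I=[x_0-2r,x_0+2r],\qquad Q=[s_1,s_2]\times I .
\]
By \eqref{eq:scale}, $\ell/4\le\sqrt k\le2\ell$ on $Q$. Let
\[
S=\max_Q\sigma,\qquad \kappa=q\,\frac{2b-2}{2b-1}\in(0,q).
\]
Then $S\le C$, and \eqref{eq:key} gives $\ell^{-1}\le CS^{-q/(2b-1)}$. Consequently, on $Q$,
\begin{equation}\label{eq:onQ}
\frac{S^q}{\ell}\le CS^\kappa,\qquad E\le\frac{CS^{2q}}{\ell^{2b}}\le CS^\kappa,\qquad u\le\frac C\ell,\qquad\int_{s_1}^{s_2}w\,dt\le\log64 .
\end{equation}
Define $J(x)=\int_{s_1}^{s_2}\sigma^{q-1}\sigma_x^2\,dt$. From \eqref{eq:curv} and \eqref{eq:onQ},
\begin{equation}\label{eq:J}
\big|\Delta k_{xx}+q(q+1)J\big|\le CS^\kappa\qquad\text{on }I .
\end{equation}
It remains to estimate $J(x_0)$.

\smallskip
\emph{Step 1. The average of $J$.} We integrate \eqref{eq:slope} by parts in time, using $v-\lfloor x\rfloor\in[0,1]$ as a primitive of $v_t$. By Lemma \ref{lem:onesided}(b), for $x\in I$,
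\[
\Big|\int_{s_1}^{s_2}\sigma^qv_t\,dt\Big|\le S^q+\int_{s_1}^{s_2}\big|\del_t\sigma^q\big|\,dt\le2S^q+2q\int_{s_1}^{s_2}\lambda\,\sigma^q\,dt .
\]
Now $\sigma^q\le S^{q-\kappa/2}\sigma^{\kappa/2}$, and $\int_0^T\lambda\,\sigma^{\kappa/2}dt\le C$ by Lemma \ref{lem:onesided}(a). Therefore
\[
|\Delta k_x|\le CS^{q-\kappa/2}\le C\ell\,S^{\kappa/2}\qquad\text{on }I .
\]
Integrating \eqref{eq:J} over $I$, we obtain
\begin{equation}\label{eq:avgJ}
\frac1r\int_IJ\,dx\le CS^{\kappa/2}.
\end{equation}

\smallskip
\emph{Step 2. The value of $J$ at $x_0$.} By \eqref{eq:f} and \eqref{eq:mass},
\[
F(t):=\int_If\,dx\le C\lambda(t)+b\,F_1(t),\qquad F_1=\int_Iuw\,dx=\int_I\frac{E\sigma}k\,dx .
\]
Using \eqref{eq:onQ} in the two expressions for $F_1$, we get
\[
F_1\le\frac{CS^{1+\kappa}}{\ell},\qquad \int_{s_1}^{s_2}F_1\,dt\le Cr\max_Qu\le C .
\]
Since $\int_0^\infty\lambda^2dt\le C$, it follows that
\[
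S^{q-1}\int_{s_1}^{s_2}F^2dt\le CS^{q-1}+\frac{CS^{q+\kappa}}{\ell}\le CS^{q-1}+CS^{2\kappa}.
\]
We apply \eqref{eq:average} at each time and integrate over $[s_1,s_2]$. Together with \eqref{eq:avgJ} and \eqref{eq:J}, this yields
\begin{equation}\label{eq:onestep}
|\Delta k_{xx}(x_0)|\le CS^{\nu_0},\qquad\nu_0=\min\{\kappa/2,\ q-1\}>0 .
\end{equation}

\smallskip
\emph{Step 3. Summation.} Divide $[t_1,t_2]$ at the times when $k(\cdot,x_0)$ equals $4^{-j}k(t_1,x_0)$, $j\ge1$. Let $S_j$, $j\ge0$, be the value of $S$ for the $j$-th subinterval, and let $m\le1$ be the minimum in \eqref{eq:frozen} at $x=x_0$. By \eqref{eq:key}, Lemma \ref{lem:onesided}(a) and $a<1/(q+1)$, we have both $S_j\le C4^{-ja}$ and $S_j\le Cm^a$. Hence $S_j\le C2^{-ja}m^{a/2}$. Summing \eqref{eq:onestep} over $j$ gives \eqref{eq:frozen} with $\nu=a\nu_0/2$.
\end{proof}

\subsection{The terminal profile}
Since $k$ is positive and decreases in time, every solution has a \emph{terminal profile}
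\[
K(x)=\lim_{t\to T}k(t,x)\ge0 ,
\]
whether $T$ is finite or infinite. By Lemma \ref{lem:onesided}(c) the convergence is uniform.

\begin{lemma}\label{lem:terminal}
The profile $K$ belongs to $C^2(\R)$, and $k(t,\cdot)\to K$ in $C^2$. If $T<\infty$, then $\sigma(t,\cdot)$ converges pointwise to a function $\Sigma$ with $0\le\Sigma\le CK^a$, and the convergence is locally uniform on $\{K>0\}$.
\end{lemma}

\begin{proof}
If $T=\infty$, then $k_{xx}(t,\cdot)$ is uniformly Cauchy by \eqref{eq:frozen}.

Let $T<\infty$. The function $e^{-\Lambda t}\sigma$ is nonincreasing in $t$, so the limit $\Sigma$ exists, and \eqref{eq:key} bounds it. By Proposition \ref{prop:stress}, $\sigma_x$ is bounded on each set $\{K\ge\eta\}$, $\eta>0$. Hence $\sigma$ converges locally uniformly on $\{K>0\}$, and so does $E$. On $\{K\ge\eta\}$ the right side of \eqref{eq:curv} is bounded, so $k_{xx}$ converges uniformly there. On $\{K<\eta\}$, estimate \eqref{eq:frozen} gives $|k_{xx}(t_2)-k_{xx}(t_1)|\le C\eta^\nu$ for $t_1$ close to $T$. Since $\eta$ is arbitrary, $k_{xx}(t,\cdot)$ is uniformly Cauchy.
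\end{proof}

At a zero of $K$ we have $K'=0$ and $K''\ge0$. We call the zero \emph{nondegenerate} if $K''>0$ there. The following criterion expresses that a band with such a profile can absorb only a finite displacement of the plates.

\begin{proposition}\label{prop:criterion}
The terminal profile has at least one zero. If all its zeros are nondegenerate, then $T<\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:sys}, $u=k^{-b}|k_t|^{1/(1+n)}$. Since $k$ is monotone in time and $b(1+n)>1$, H\"older's inequality gives
\[
\int_0^tu\,ds\le t^{\frac n{1+n}}\Big(\int_0^tk^{-b(1+n)}|k_t|\,ds\Big)^{\frac1{1+n}}\le C\,t^{\frac n{1+n}}\,k(t,x)^{-p},\qquad p=b-\frac1{1+n}.
\]
We integrate over $x\in[0,1]$ and use \eqref{eq:mass} and $k\ge K$:
\[
t^{\frac1{1+n}}\le C\int_0^1K^{-p}\,dx\qquad\text{for all }t<T .
\]
Condition \eqref{hyp} says exactly that $p<\frac12$. Hence the integral is finite, and $T<\infty$, if $K$ has no degenerate zero. If $K$ had no zero at all, this would contradict Lemma \ref{lem:local}.
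\end{proof}

\section{Formation of Bands for Generic Data}\label{sec:generic}

By Proposition \ref{prop:criterion}, the terminal profile of a global solution has a degenerate zero. We now show that a small oscillation in the data removes all such zeros.

\subsection{Sustained oscillations}
The next result says that weakly convergent oscillations in the curvature of $k_0$ reappear unchanged in the terminal profile.

\begin{proposition}\label{prop:osc}
Let $(k_0,u_0)\in\cX$ generate a global solution, with terminal profile $K$. Let $(k_0^j,u_0^j)\in\cX$ be bounded in $C^2$ and converge uniformly to $(k_0,u_0)$, and let $K^j$ be the corresponding terminal profiles. Then
\begin{equation}\label{eq:osc}
K^j\to K\qquad\text{and}\qquad (K^j-K)''-(k_0^j-k_0)''\to0
\end{equation}
uniformly on $\R$.
\end{proposition}

\begin{proof}
The quantities \eqref{eq:M} are bounded along the sequence, so all earlier estimates hold with constants independent of $j$.

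Fix $t_1<\infty$ and set $\phi=\sigma^j-\sigma$, $\psi=k^j-k$. On $[0,t_1]$ the reference solution is smooth, and $k$ and $\sigma$ are bounded below by some $\eta>0$. As long as $|\phi|,|\psi|\le\eta/2$, subtraction of the equations \eqref{eq:sigma} gives
\[
\big|q\,\phi_t-(\sigma^j)^{1-q}(k^j)^b\phi_{xx}\big|\le C_1\big(|\phi|+|\psi|\big),\qquad|\psi_t|\le C_1|\phi| .
\]
Here $C_1$ depends on $t_1$ and on the reference solution, but not on $j$. We apply the maximum principle, Gronwall's lemma and Lemma \ref{lem:local}. They show that the $j$-th solution exists beyond $t_1$ for large $j$, and that $\phi,\psi\to0$ uniformly on $[0,t_1]\times\R$.

By \eqref{eq:f}, $\phi_{xx}$ is bounded above on this set, uniformly in $j$. Applying \eqref{eq:glaeser} to $\phi+\|\phi\|_\infty$, we see that $\phi_x\to0$ uniformly as well. We may therefore pass to the limit in the time integral of \eqref{eq:curv}:
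\[
k^j_{xx}(t_1,\cdot)-(k_0^j)''\ \longrightarrow\ k_{xx}(t_1,\cdot)-k_0''\qquad\text{uniformly}.
\]
By Proposition \ref{prop:frozen} and Lemma \ref{lem:terminal},
\[
\big\|(K^j)''-k^j_{xx}(t_1,\cdot)\big\|_\infty+\big\|K''-k_{xx}(t_1,\cdot)\big\|_\infty\le C(1+t_1)^{-\nu}.
\]
Letting first $j\to\infty$ and then $t_1\to\infty$ proves the second statement in \eqref{eq:osc}.

All the functions involved are periodic and $k_0^j\to k_0$ uniformly. Hence the oscillation of $K^j-K$ tends to zero. Since $\min K^j=\min K=0$ by Proposition \ref{prop:criterion}, we conclude that $K^j\to K$ uniformly.
\end{proof}

\subsection{Construction of oscillatory data}
Let $(k_0,u_0)\in\cX$ generate a global solution with terminal profile $K$. The nondegenerate zeros of $K$ are isolated, so the set
\[
\mathcal C=\{K''(x):K(x)=0\}\subset[0,\infty)
\]
is countable. Choose $\delta>0$ with $\delta\notin\mathcal C$; it may be as small as we wish. For large $N\in\mathbb N$ define
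\begin{equation}\label{eq:data}
k_{0,N}(x)=k_0(x)+\frac{\delta}{\omega_N^2}\cos\omega_Nx,\qquad\omega_N=2\pi N .
\end{equation}
Let $\mathcal B_N\subset\cX$ be the open ball of radius $1/N$ about $(k_{0,N},u_0)$. For large $N$ it lies within distance $3\delta$ of $(k_0,u_0)$.

\begin{lemma}\label{lem:ball}
If $N$ is large enough, then for every datum in $\mathcal B_N$ all zeros of the terminal profile are nondegenerate.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $N\to\infty$ there are then data in $\mathcal B_N$, with terminal profiles $K_N$, and points $x_N\in[0,1]$ such that
\[
K_N(x_N)=K_N'(x_N)=K_N''(x_N)=0 .
\]
These data satisfy the hypotheses of Proposition \ref{prop:osc}. Therefore $K_N\to K$ and
\begin{equation}\label{eq:KN}
K_N''(x)=K''(x)-\delta\cos\omega_Nx+o(1),
\end{equation}
both uniformly in $x$. After passing to a subsequence, $x_N\to x_*$ and $\omega_Nx_N\to\xi_0$ modulo $2\pi$. Then $K(x_*)=0$, so $\gamma:=K''(x_*)$ belongs to $\mathcal C$.

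Consider the nonnegative functions
\[
h_N(\xi)=\omega_N^2\,K_N\big(x_N+\xi/\omega_N\big).
\]
They satisfy $h_N(0)=h_N'(0)=h_N''(0)=0$. By \eqref{eq:KN} they converge in $C^2_{\rm loc}$ to a function $h\ge0$ with
\[
h(0)=h'(0)=h''(0)=0,\qquad h''(\xi)=\gamma-\delta\cos(\xi+\xi_0).
\]
Since $h$ is smooth and nonnegative, we must also have $0=h'''(0)=\delta\sin\xi_0$. Hence $\gamma=\delta\cos\xi_0=\pm\delta$. But $\gamma\ge0$ and $\delta\notin\mathcal C$, a contradiction.
\end{proof}

By Proposition \ref{prop:criterion}, every datum in $\mathcal B_N$ has $T<\infty$. Thus an open subset of $\cX$ that contains a datum with a global solution also contains a ball with no such datum. In other words, the data with global solutions are nowhere dense.

Now consider any solution with $T<\infty$, and let $x_*$ be a zero of its terminal profile. By \eqref{eq:key}, $\sigma(t,x_*)\to0$ and $-k_t\le Ck^{(1+n)(b-1/2)}$. Integrating from $t$ to $T$ gives
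\[
k(t,x_*)^{1-(1+n)(b-1/2)}\le C(T-t),
\]
which by \eqref{eq:equiv} is a lower bound for the temperature. Moreover $u=\theta_t/\sigma\ge c\,\theta_t$ in the original variables, so the strain at $x_*$ diverges. We have proved our main result.

\begin{theorem}\label{thm:generic}
Let $0<n<1$ and $\alpha>\alpha_*$. There is a subset of $\cX$, open and dense in the $C^2$ topology, on which the solution of \eqref{eq:model} has a finite time of existence $T$.

For every solution with $T<\infty$ there is a point $x_*\in[0,1]$ such that
\[
\theta(t,x_*)\ge c\,(T-t)^{-\frac{2n}{(1-n)(\alpha-\alpha_*)}},\qquad \lim_{t\to T}\sigma(t,x_*)=0,\qquad\int_0^Tv_x(t,x_*)\,dt=\infty .
\]
\end{theorem}

\begin{remark}
The word ``generic'' cannot be replaced by ``all'', because the solutions \eqref{eq:uniform} are global for every $\alpha$. Together, Theorems \ref{thm:global} and \ref{thm:generic} show that inertia does not move the threshold of section \ref{sec:example}.
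\end{remark}

\section{Discontinuity of the Velocity}\label{sec:jump}

In this last section we show that the singularity is a shear band in the kinematic sense: the material slips across it. Constants may now depend on the solution.

Consider a solution whose terminal profile $K$ has only nondegenerate zeros. Then $T<\infty$, and there are finitely many zeros in each period. On compact subsets of $\{K>0\}$ the acceleration $v_t=\sigma_x$ is bounded, and $u$ converges uniformly by Lemma \ref{lem:terminal}. Hence, on $\{K>0\}$, the velocity $v(t,\cdot)$ converges to a nondecreasing function $V$ of class $C^1$, with
\begin{equation}\label{eq:V}
V'=\Sigma^qK^{-b},\qquad V(x+2)=V(x)+2 .
\end{equation}

\begin{lemma}\label{lem:nojump}
If $V$ has no jump at a zero of $K$, then $\Sigma$ vanishes in a neighborhood of that zero.
\end{lemma}

\begin{proof}
Translate the zero to the origin. For small $R>0$ set
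\[
\cM(R)=V(R)-V(-R),\qquad H(R)=\Sigma(R)+\Sigma(-R).
\]
Then $\cM(0+)=0$ by assumption, and $H(0+)=0$ by Lemma \ref{lem:terminal}. Since the zero is nondegenerate, \eqref{eq:V} gives
\begin{equation}\label{eq:Mprime}
\cM'(R)\le C\,H(R)^qR^{-2b}.
\end{equation}

Fix a small $R$ with $H=H(R)>0$, and let $A=e^{\Lambda T}$. By Lemma \ref{lem:onesided}(b),
\[
\sigma(t,R)+\sigma(t,-R)\ge H/A\qquad\text{for all }t<T .
\]
The stress at the origin exceeds $H/(4A)$ at $t=0$, since $R$ is small, and it tends to zero as $t\to T$. Let $t_R$ be the last time at which it equals $H/(4A)$. With $\chi(x)=(1-|x|/R)_+$, the equation $u_t=\sigma_{xx}$ gives
\[
\frac d{dt}\int u\chi\,dx=\frac{\sigma(t,R)+\sigma(t,-R)-2\sigma(t,0)}{R}\ge\frac{H}{2AR}\qquad\text{for }t_R\le t<T .
\]
Also $0\le\int u\chi\,dx\le v(t,R)-v(t,-R)$, and the right side tends to $\cM(R)$. It follows that $T-t_R\le2AR\cM/H$, and so
\[
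k(t_R,0)=\int_{t_R}^T\sigma(t,0)^{q+1}dt\le C\,H^qR\,\cM .
\]
Estimate \eqref{eq:key} at the point $(t_R,0)$ now reads $H^q\le C(H^qR\cM)^{b-1/2}$. Since $1<b<\frac32$, this means
\[
H^q\le C\,(R\cM)^\beta,\qquad\beta=\frac{2b-1}{3-2b}>2b-1>1 .
\]
The last inequality for $H^q$ also holds when $H=0$. Inserting it in \eqref{eq:Mprime} and using that $\cM$ is bounded, we obtain
\[
\cM'(R)\le C\,R^{\beta-2b}\,\cM(R),\qquad\beta-2b>-1 .
\]
As $\cM(0+)=0$, Gronwall's lemma shows that $\cM$ vanishes for small $R$. Then so does $H$.
\end{proof}

Next we observe that on each component of $\{K>0\}$ the function $\Sigma$ is either positive or identically zero. Indeed, near a point $x_0$ with $K(x_0)>0$, the function $f$ in \eqref{eq:f} satisfies $f\le C\sigma$ for all $t<T$, because $u=\sigma^qk^{-b}$ and $q>1$. For small $r$ the term $4rF$ in \eqref{eq:harnack} can then be absorbed. Letting $t\to T$ gives
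\[
\Sigma(x)\le8\,\Sigma(x_0)\qquad\text{for }|x-x_0|\le2r .
\]
So the zero set of $\Sigma$ is both open and closed in $\{K>0\}$.

Suppose now that $V$ has no jump at all. Lemma \ref{lem:nojump} and this observation give $\Sigma\equiv0$. Then $V$ is constant, which contradicts \eqref{eq:V}. Hence $V$ has a jump at some zero of $K$.

By Lemma \ref{lem:ball}, all of this applies to the data in the balls $\mathcal B_N$. If the reference solution is a uniform shear, its terminal profile is constant and therefore zero. In that case \eqref{eq:KN} gives $K_N''=-\delta+o(1)<0$ at $x=0$ and $x=1$, uniformly over $\mathcal B_N$. So for large $N$ the plates are not zeros of $K_N$. Finally, near a nondegenerate zero $x_j$ the terminal profile is asymptotic to a positive multiple of $(x-x_j)^2$. Returning to the original variables, we conclude:

\begin{theorem}\label{thm:band}
Let $0<n<1$ and $\alpha>\alpha_*$. Every neighborhood in $\cX$ of a datum with a global solution contains a nonempty open set of data for which $T<\infty$ and the following holds. There are finitely many points $x_1,\dots,x_m\in[0,1]$, $m\ge1$, such that:
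\begin{enumerate}[\rm(i)]
\item away from these points, $\theta$, $\sigma$ and $v$ converge locally uniformly as $t\to T$;
\item at each $x_j$ the stress tends to zero and the temperature tends to infinity, and for some $c_j>0$
\[
\lim_{x\to x_j}|x-x_j|^{\frac{2n}{\alpha-n}}\,\theta(T,x)=c_j ;
\]
\item the velocity $v(T,\cdot)$ has a jump at one or more of the points $x_j$, where a jump at a plate means slip relative to that plate.
\end{enumerate}
If the given datum is that of a uniform shear \eqref{eq:uniform}, the open set can be chosen so that all the points $x_j$ lie in $(0,1)$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AB79}
D.~G. Aronson and P.~B\'enilan,
R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$,
\emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{288} (1979), A103--A105.

\bibitem{BPV91}
M.~Bertsch, L.~A. Peletier and S.~M. Verduyn Lunel,
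The effect of temperature dependent viscosity on shear flow of incompressible fluids,
\emph{SIAM J. Math. Anal.} \textbf{22} (1991), 328--343.

\bibitem{CDNP20}
P.~Constantin, T.~D. Drivas, H.~Q. Nguyen and F.~Pasqualotto,
Compressible fluids and active potentials,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 145--180.

\bibitem{DH83}
C.~M. Dafermos and L.~Hsiao,
Adiabatic shearing of incompressible fluids with temperature-dependent viscosity,
\emph{Quart. Appl. Math.} \textbf{41} (1983), 45--58.

\bibitem{EVW01}
D.~J. Estep, S.~M. Verduyn Lunel and R.~D. Williams,
Analysis of shear layers in a fluid with temperature-dependent viscosity,
\emph{J. Comput. Phys.} \textbf{173} (2001), 17--60.

\bibitem{Hoff86}
D.~Hoff,
Construction of solutions for compressible, isentropic Navier--Stokes equations in one space dimension with nonsmooth initial data,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{103} (1986), 301--315.

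\bibitem{KOT17}
Th.~Katsaounis, J.~Olivier and A.~E. Tzavaras,
Emergence of coherent localized structures in shear deformations of temperature dependent fluids,
\emph{Arch. Ration. Mech. Anal.} \textbf{224} (2017), 173--208.

\bibitem{KT09}
Th.~Katsaounis and A.~E. Tzavaras,
Effective equations for localization and shear band formation,
\emph{SIAM J. Appl. Math.} \textbf{69} (2009), 1618--1643.

\bibitem{KS80}
N.~V. Krylov and M.~V. Safonov,
A certain property of solutions of parabolic equations with measurable coefficients,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{44} (1980), 161--175.

\bibitem{LSU68}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
American Mathematical Society, Providence, 1968.

\bibitem{LKT19}
M.-G. Lee, Th.~Katsaounis and A.~E. Tzavaras,
Localization in adiabatic shear flow via geometric theory of singular perturbations,
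\emph{J. Nonlinear Sci.} \textbf{29} (2019), 2055--2101.

\bibitem{MC87}
A.~Molinari and R.~J. Clifton,
Analytical characterization of shear localization in thermoviscoplastic materials,
\emph{J. Appl. Mech.} \textbf{54} (1987), 806--812.

\bibitem{Serre91}
D.~Serre,
Variations de grande amplitude pour la densit\'e d'un fluide visqueux compressible,
\emph{Phys. D} \textbf{48} (1991), 113--128.

\bibitem{Tz86}
A.~E. Tzavaras,
Shearing of materials exhibiting thermal softening or temperature dependent viscosity,
\emph{Quart. Appl. Math.} \textbf{44} (1986), 1--12.

\bibitem{Tz87}
A.~E. Tzavaras,
Effect of thermal softening in shearing of strain-rate dependent materials,
\emph{Arch. Rational Mech. Anal.} \textbf{99} (1987), 349--374.

\bibitem{Tz92}
A.~E. Tzavaras,
Nonlinear analysis techniques for shear band formation at high strain rates,
\emph{Appl. Mech. Rev.} \textbf{45} (1992), S82--S94.

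\bibitem{Tz24}
A.~E. Tzavaras,
Sustained oscillations in hyperbolic-parabolic systems,
arXiv preprint, April 2024.

\bibitem{Tz26}
A.~E. Tzavaras,
Derivation of effective kinetic equations describing oscillations in viscoelasticity and in compressible Navier--Stokes,
arXiv:2604.13330 (2026).

\bibitem{Wright02}
T.~W. Wright,
\emph{The Physics and Mathematics of Adiabatic Shear Bands},
Cambridge University Press, Cambridge, 2002.

\bibitem{WW87}
T.~W. Wright and J.~W. Walter,
On stress collapse in adiabatic shear bands,
\emph{J. Mech. Phys. Solids} \textbf{35} (1987), 701--720.

\bibitem{ZH44}
C.~Zener and J.~H. Hollomon,
Effect of strain rate upon plastic flow of steel,
\emph{J. Appl. Phys.} \textbf{15} (1944), 22--32.

\end{thebibliography}

\end{document}
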